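\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\theoremstyle{remark}
\newtheorem{Rmk}[Thm]{Remark}

\newcommand{\HH}{\mathbb{H}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\df}{\stackrel{\mathrm{def}}{=}}

\begin{document}

\title[Horocycles and shrinking targets]{Horocycles and a shrinking target problem\\ for discrete time geodesic flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the shrinking target theorem of Kleinbock and Zhao, with no condition on the rate of shrinking. A packing bound and an average along horocycles take the place of spectral theory.
\end{abstract}

\maketitle

\section{Introduction}

Suppose that a map $T$ preserves a probability measure $\mu$, and that $B_1\supset B_2\supset\cdots$ are measurable sets. The shrinking target problem asks whether a typical point $x$ satisfies $T^tx\in B_t$ for infinitely many $t$. By the Borel--Cantelli Lemma this requires $\sum_t\mu(B_t)=\infty$. Divergence is not sufficient in general, even for balls and a mixing map \cite{Fa}, and proofs that it suffices for a given system usually rest on a quantitative form of independence. See \cite{Ph, Su, KM} for examples and \cite{At} for a survey.

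Throughout, $V$ is a complete connected hyperbolic manifold of finite volume and dimension $n\ge2$, with distance $d$. We write $\pi:T^1V\to V$ for its unit tangent bundle, $\phi^t$ for the geodesic flow, and $\mu$ for the Liouville probability measure. In continuous time the problem for balls was solved by Maucourant.

\begin{Thm}[\cite{Ma}]
Let $(B_t)_{t\ge0}$ be nested closed balls in $V$ with non-increasing radii $r_t$. The set of $v$ such that $\pi(\phi^tv)\in B_t$ for arbitrarily large real $t$ is null if $\int_0^\infty r_t^{n-1}\,dt<\infty$, and has full measure otherwise.
\end{Thm}

Our subject is discrete time. Fix a point $p_0\in V$ and a step $h>0$. The notation $f\ll g$ will mean $f\le Cg$ with $C$ depending only on $V$, $p_0$ and $h$, and $f\asymp g$ will mean $f\ll g\ll f$. We give a new proof of the following theorem.

\begin{Thm}\label{main}
Let $(r_t)_{t\in\N}$ be non-increasing, and let $B_t\subset V$ be the closed ball with center $p_0$ and radius $r_t$. For $\mu$-almost every $v\in T^1V$, the set
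\[
\{t\in\N:\pi(\phi^{ht}v)\in B_t\}
\]
is finite if $\sum_t r_t^n<\infty$, and is infinite if $\sum_t r_t^n=\infty$.
\end{Thm}

Kleinbock and Zhao \cite[Theorems 1.2 and 1.3]{KZ} proved this under an extra hypothesis in the divergence case, the weakest form of which is
\[
\sum_{t=[s+C_1\ln r_s-C_2]}^{s}r_t^{n-1}=O\Big(\sum_{t=1}^s r_t^n\Big)\qquad(s\to\infty)
\]
for certain $C_1,C_2>0$. They count lattice points in thin shells, using the error term of Lax and Phillips \cite{LP}. Kelmer \cite{Ke} removed the hypothesis. The shortest proof we know of is that of Kelmer and Yu \cite[Theorem 1.5]{KY}, which starts from the decay of correlations of functions on $V$ in terms of their $L^2$-norms. It gives more than Theorem \ref{main}: it allows arbitrary targets in $V$ and counts the hits asymptotically. Its difficulty lies in the decay estimate, which rests on the spectral decomposition of $L^2(V)$, the spectral gap, and bounds for spherical functions.

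The proof below needs no spectral theory, no rate of mixing, no lattice point asymptotics, and no quasi-independence version of the Borel--Cantelli Lemma. Its only dynamical input is the ergodicity of $\phi^h$, used to pass from positive to full measure. The idea is that if a definite proportion of the orbits which hit the target at time $t$ had also hit it long before, then sliding these orbits along horocycles would produce a set of definite measure whose points all hit a doubled target. If instead most hits are first hits, then $\sum_t r_t^n$ converges.

Several ingredients are borrowed. The use of monotonicity with ergodicity, and of orbit counting to bound correlations, follows \cite{Ma}. Close and distant times are also treated separately in \cite{KZ}. The Cartan decomposition is applied to unipotent correlations in \cite[\S2]{Ke}. Thickening a set in a contracted direction goes back to Hopf and Margulis; compare the wavefront lemma of \cite{EM}. What seems to be new is the use of the elementary Lemma \ref{spread} in place of a long range independence estimate.

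In \S\ref{reduction} we reduce Theorem \ref{main} to a positive measure statement, Theorem \ref{positive}, and in \S\ref{proofs} we prove that statement.

\section{Reduction to Theorem \ref{positive}}\label{reduction}

For any sequence of radii $(r_t)$ put
\[
\Lambda(r_t)\df\big\{v\in T^1V: d\big(\pi(\phi^{ht}v),p_0\big)\le r_t\text{ for infinitely many }t\in\N\big\}.
\]
A ball of radius $r$ in $V$ has volume $\ll r^n$, so $\Lambda(r_t)$ is null whenever $\sum_t r_t^n<\infty$. This is the convergence case.

For the divergence case we use the following classical fact. Its short proof is recalled in Remark \ref{mautner}.

\begin{Prop}[see \cite{Mo}]\label{ergodic}
The map $\phi^h$ is ergodic with respect to $\mu$.
\end{Prop}

Let $(r_t)$ be non-increasing with $\sum_t r_t^n=\infty$. Since $B_t\subset B_{t-1}$, the map $\phi^h$ sends $\Lambda(r_t)$ into itself. By Proposition \ref{ergodic} it is therefore enough to show that $\Lambda(r_t)$ has positive measure.

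As is customary for Khintchine type theorems, we truncate the radii:
\[
\rho_t\df\max\big(1/t,\ \min(r_t/2,\ t^{-1/n})\big).
\]
By Cauchy's condensation test $\sum_i2^ir_{2^i}^n$ diverges, and hence so does $\sum_i\min(2^{i-n}r_{2^i}^n,1)$. The same test then shows that $\sum_t\min(2^{-n}r_t^n,1/t)$ diverges, and so $\sum_t\rho_t^n=\infty$. Moreover
\[
\Lambda(2\rho_t)\subset\Lambda(r_t)\cup\Lambda(2/t),
\]
and $\Lambda(2/t)$ is null because $n\ge2$. Thus Theorem \ref{main} follows from the next statement.

\begin{Thm}\label{positive}
If $1/t\le\rho_t\le t^{-1/n}$ for all $t\in\N$ and $\sum_t\rho_t^n=\infty$, then $\mu\big(\Lambda(2\rho_t)\big)>0$.
\end{Thm}

\section{Proof of Theorem \ref{positive}}\label{proofs}

\subsection{The space of frames}
Write $V=\Gamma\backslash\HH^n$, with $\Gamma$ a lattice in the full isometry group $G$ of $\HH^n$. Let $o\in\HH^n$ be a lift of $p_0$, let $K\cong\mathrm O(n)$ be its stabilizer in $G$, and set $|g|\df d(o,go)$. A choice of orthonormal frame at $o$ identifies $X\df\Gamma\backslash G$ with the bundle of orthonormal frames of $V$. Sending a frame to its first vector takes the $G$-invariant probability measure $m$ on $X$ to $\mu$.

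The first two vectors of the chosen frame are tangent to a hyperbolic plane. In the corresponding subgroup $\mathrm{PSL}_2(\mathbb R)\subset G$ consider the usual geodesic and horocycle subgroups
\[
a_\tau=\begin{pmatrix}e^{\tau/2}&0\\0&e^{-\tau/2}\end{pmatrix},\qquad
u_s=\begin{pmatrix}1&0\\s&1\end{pmatrix}.
\]
Right translation by $a_\tau$ on $X$ projects to $\phi^\tau$, and
\begin{equation}\label{relations}
a_\tau u_s=u_{se^{-\tau}}a_\tau,\qquad |a_\tau|=|\tau|,\qquad 2\sinh(|u_s|/2)=|s|.
\end{equation}
In particular $|u_s|\le|s|$.

Fix $0<R\le1$ such that the closed balls $B(\gamma o,R)$, $\gamma\in\Gamma$, are pairwise disjoint. Let $A_r\subset X$ be the set of frames based within distance $r$ of $p_0$. Then $A_rK=A_r$ and $A_rg\subset A_{r+|g|}$, and $m(A_r)\asymp r^n$ for $r\le R$. Define
\[
\Phi_{r,r'}(\tau)\df m\{x\in A_r: xa_\tau\in A_{r'}\}.
\]
Since $K$ acts transitively on each sphere about $o$, every $g\in G$ lies in $Ka_{|g|}K$. As $A_r$ and $A_{r'}$ are $K$-invariant, it follows that
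\begin{equation}\label{radial}
m\{x\in A_r: xg\in A_{r'}\}=\Phi_{r,r'}(|g|)\qquad\text{for all }g\in G.
\end{equation}

\subsection{Packing lattice points}
The only counting we need is a comparison of volumes.

\begin{Lemma}\label{packing}
If $0<r,r'\le R$ and $\tau\ge h$, then
\[
\int_\tau^{\tau+1}\Phi_{r,r'}(\sigma)\,d\sigma\ll (rr')^n.
\]
\end{Lemma}

\begin{proof}
Let $Y=\bigcup_{\gamma\in\Gamma}B(\gamma o,r')$ and $z\in\HH^n$. If $B(\gamma o,r')$ meets $B(z,\tau+1)$, then $B(\gamma o,R)\subset B(z,\tau+3)$. By disjointness there are $\ll e^{(n-1)\tau}$ such $\gamma$. Let $P_z(\sigma)$ be the proportion of the sphere of radius $\sigma$ about $z$ which lies in $Y$. In polar coordinates,
\[
\int_\tau^{\tau+1}P_z(\sigma)\sinh^{n-1}\sigma\,d\sigma\ll\vol\big(Y\cap B(z,\tau+1)\big)\ll (r')^ne^{(n-1)\tau}.
\]
Here $\sinh\sigma\gg e^\tau$ because $\tau\ge h$, so $\int_\tau^{\tau+1}P_z(\sigma)\,d\sigma\ll(r')^n$. It remains to integrate over $z$, since $\Phi_{r,r'}(\sigma)=\frac1{\vol V}\int_{B(o,r)}P_z(\sigma)\,dz$.
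\end{proof}

\subsection{An $L^2$ bound along horocycles}
Lemma \ref{packing} gives the right bound for $\Phi$ only on average, whereas the discrete flow samples $\Phi$ at the multiples of $h$. Along a horocycle, however, the distance $|u_s|$ varies continuously, and the averaged bound is enough.

\begin{Lemma}\label{spread}
Let $0<r\le R$. Suppose that $Z\subset A_r$ and $W\subset X$ are measurable, and that $Zu_s\subset W$ for all $0\le s\le r^{-n}$. Then
\[
m(Z)\ll r^n\,m(W)^{1/2}.
\]
\end{Lemma}

\begin{proof}
Put $L=r^{-n}\ge1$ and $F=\int_0^L1_{A_ru_s}\,ds$. Define $T$ by $2\sinh(T/2)=L$, so that $e^{T/2}\le2L$. By \eqref{radial} and the substitution $s=2\sinh(\tau/2)$,
\begin{align*}
\|F\|_2^2=\int_0^L\!\!\int_0^L\Phi_{r,r}(|u_{s-s'}|)\,ds\,ds'
&\le2L\int_0^L\Phi_{r,r}(|u_s|)\,ds\\
&=2L\int_0^T\Phi_{r,r}(\tau)\cosh(\tau/2)\,d\tau.
\end{align*}
On $[0,h]$ use the trivial bound $\Phi_{r,r}\le m(A_r)$. On each interval $[h+i,h+i+1]$, for integers $0\le i\le T$, use Lemma \ref{packing}. This gives
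\[
\|F\|_2^2\ll L\Big(r^n+r^{2n}\sum_{0\le i\le T}e^{i/2}\Big)\ll Lr^n+L^2r^{2n}=2.
\]
Since $Zu_s\subset W\cap A_ru_s$ for $0\le s\le L$, the Cauchy--Schwarz inequality yields
\[
L\,m(Z)\le\int_WF\,dm\le\|F\|_2\,m(W)^{1/2}\ll m(W)^{1/2}.\qedhere
\]
\end{proof}

Now let $(\rho_t)$ be as in Theorem \ref{positive}. Let $N$ be any integer so large that
\begin{equation}\label{large}
2t^{-1/n}\le R,\qquad t^{1/3}\le t/2,\qquad t^ne^{-ht^{1/3}}\le1/t\qquad\text{for all }t\ge N.
\end{equation}
Define
\[
E_t\df A_{\rho_t}a_{-ht},\qquad W_N\df\bigcup_{j\ge N}A_{2\rho_j}a_{-hj}.
\]
Thus $E_t$ consists of the frames which hit the target at time $t$, and $W_N$ of those which hit a doubled target at some time $j\ge N$. For $t\ge N$ we divide the earlier hits into recent and distant ones:
\begin{equation}\label{twoparts}
m\Big(E_t\cap\bigcup_{N\le j<t}E_j\Big)\le
\sum_{\substack{N\le j<t\\ t-j<t^{1/3}}}m(E_t\cap E_j)
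+m\Big(E_t\cap\bigcup_{\substack{N\le j<t\\ t-j\ge t^{1/3}}}E_j\Big).
\end{equation}

\subsection{A bound on the first part of \eqref{twoparts}}

\begin{Lemma}\label{recent}
The sum in \eqref{twoparts} is $\ll t^{-1/6}\rho_t^n$.
\end{Lemma}

\begin{proof}
Take an index $j$ from the sum and put $\tau=h(t-j)\ge h$. By \eqref{radial} with $g=a_{-\tau}$, and because geodesics have unit speed,
\[
m(E_t\cap E_j)=\Phi_{\rho_t,\rho_j}(\tau)\le\Phi_{\rho_t,2\rho_j}(\sigma)\qquad\text{for }\tau\le\sigma\le\tau+\rho_j.
\]
Averaging over these $\sigma$ and applying Lemma \ref{packing}, we get $m(E_t\cap E_j)\ll\rho_t^n\rho_j^{n-1}$. Since $n\ge2$ and $j\ge t/2$, we have $\rho_j^{n-1}\le j^{-1/2}\ll t^{-1/2}$. The sum has at most $t^{1/3}$ terms, and the lemma follows.
\end{proof}

\subsection{A bound on the second part of \eqref{twoparts}}

\begin{Lemma}\label{distant}
The last term in \eqref{twoparts} is $\ll m(W_N)^{1/2}\rho_t^n$.
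\end{Lemma}

\begin{proof}
Suppose that $j\ge N$ and $t-j\ge t^{1/3}$, and put $\tau=h(t-j)$. If $0\le s\le\rho_t^{-n}$, then by \eqref{large}
\[
se^{-\tau}\le t^ne^{-ht^{1/3}}\le1/t\le1/j\le\rho_j.
\]
Hence, by \eqref{relations},
\[
E_ja_{ht}u_s=A_{\rho_j}a_\tau u_s=A_{\rho_j}u_{se^{-\tau}}a_\tau\subset A_{2\rho_j}a_\tau\subset W_Na_{ht}.
\]
Let $D\subset E_t$ be the set in the last term of \eqref{twoparts}. We have shown that $Z=Da_{ht}\subset A_{\rho_t}$ and $W=W_Na_{ht}$ satisfy the hypothesis of Lemma \ref{spread} with $r=\rho_t$. As $m(Z)=m(D)$ and $m(W)=m(W_N)$, that lemma gives the claim.
\end{proof}

\subsection{Completion of the proof of Theorem \ref{positive}}
Since $m(E_t)\asymp\rho_t^n$, Lemmas \ref{recent} and \ref{distant} give a constant $C$, independent of $N$ and $t$, such that
\[
m\Big(E_t\cap\bigcup_{N\le j<t}E_j\Big)\le C\big(N^{-1/6}+m(W_N)^{1/2}\big)\,m(E_t)\qquad\text{for all }t\ge N.
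\]
As $N\to\infty$, the numbers $m(W_N)$ decrease to $\mu\big(\Lambda(2\rho_t)\big)$. Suppose that this limit is zero. Then we can fix $N$ for which the right side is at most $\frac12m(E_t)$ for all $t\ge N$. The sets $E_t\setminus\bigcup_{N\le j<t}E_j$, $t\ge N$, are pairwise disjoint and have measure at least $\frac12m(E_t)$. Therefore $\sum_{t\ge N}m(E_t)\le2$, which contradicts $\sum_t\rho_t^n=\infty$. This proves Theorem \ref{positive}, and with it Theorem \ref{main}.\qed

\begin{Rmk}\label{mautner}
For completeness, here is the standard proof of Proposition \ref{ergodic} by Mautner's argument \cite{Mt}. Lift a $\phi^h$-invariant function in $L^2(T^1V)$ to $f\in L^2(X)$, so that $a_hf=f$. Let $g$ belong to the stable or the unstable horospherical subgroup of $(a_\tau)$. Then $g_k=a_{hk}ga_{-hk}$ tends to the identity as the integer $k$ tends to one of $\pm\infty$, and so $\|gf-f\|_2=\|g_kf-f\|_2\to0$. The two subgroups generate the identity component of $G$, hence $f$ is almost everywhere constant on each component of $X$. Each component projects onto $T^1V$, so the original function is constant almost everywhere.
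\end{Rmk}

\end{document}
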